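\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm U}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\providecommand{\norm}[1]{\left\lVert#1\right\rVert}
\providecommand{\scal}[2]{\left\langle#1,#2\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The spanning theorem for Siegel Poincar\'e series]{An elementary proof of the spanning theorem for vector-valued Siegel Poincar\'e series}
\author{Claude}
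\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using a submultiplicative function on $\Sp_{2n}(\R)$ and an average over a circle, we give a short proof that the Poincar\'e series of polynomial type converge and span the space $S_\rho(\Gamma)$ of vector-valued Siegel cusp forms. As in \v Zunar's theorem, $\Gamma$ is any group commensurable with $\Sp_{2n}(\Z)$, and $\rho$ is any irreducible polynomial representation of $\GL_n(\C)$ whose highest weight satisfies $\omega_n>2n$. The proof needs neither discrete series representations nor reproducing kernels.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e series formed from polynomials on a bounded domain are among the oldest examples of automorphic forms. On the unit disc, Petersson \cite{petersson41} proved that they span the cusp forms (see also \cite[\S2]{osullivan_risager13}). In higher degree, the classical theory is developed by Godement \cite{godement57} and, for scalar weights, in Klingen's book \cite[\S6]{klingen90}. More recently, Mui\'c \cite{muic10} and \v Zunar \cite{zunar23,zunar25a,zunar25b} have obtained spanning theorems for these series from the theory of integrable discrete series.

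In this paper, we prove the main theorem of \cite{zunar25a}, in its full generality, by a direct argument. To state it, let $\calH_n$ be the space of complex symmetric $n\times n$ matrices $z=x+iy$ with $y>0$. Let $(\rho,V)$ be an irreducible polynomial representation of $\GL_n(\C)$, and give $V$ a $\U(n)$-invariant inner product. For a subgroup $\Gamma$ of $\Sp_{2n}(\R)$ commensurable with $\Sp_{2n}(\Z)$, the space $S_\rho(\Gamma)$ of Siegel cusp forms consists of the holomorphic functions $f:\calH_n\to V$ that satisfy
\begin{equation}\label{eq:modular}
f\big((Az+B)(Cz+D)^{-1}\big)=\rho(Cz+D)f(z),\qquad \begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Gamma,
\end{equation}
and
\begin{equation}\label{eq:bounded}
\norm f_\infty:=\sup_{z\in\calH_n}\norm{\rho\big(y^{\frac12}\big)f(z)}<\infty.
\end{equation}

\begin{theorem}[{\cite[Thm.\,1.1]{zunar25a}}]\label{thm:main}
Suppose that the highest weight $\omega$ of $\rho$ satisfies $\omega_1\geq\ldots\geq\omega_n>2n$. For all $\mu\in\C[X_{r,s}:1\leq r,s\leq n]$ and $v\in V$, the series
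\[
\begin{aligned}
\left(P_{\Gamma,\rho}f_{\mu,v}\right)(z)=\sum_{\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Gamma}
&\mu\Big(\big(Az+B-i(Cz+D)\big)\big(Az+B+i(Cz+D)\big)^{-1}\Big)\\
&\cdot\rho\Big(\tfrac1{2i}\big(Az+B+i(Cz+D)\big)\Big)^{-1}v
\end{aligned}
\]
is absolutely and uniformly convergent on each compact subset of $\calH_n$. The linear span of all these series is $S_\rho(\Gamma)$.
\end{theorem}

The proof, given in Secs.\ \ref{sec:Delta} and \ref{sec:series}, has two steps. First, after lifting to $\Sp_{2n}(\R)$, we majorize all the series by multiples of one scalar series $\sum_\gamma\Delta(\gamma g)^{-\omega_n}$, where $\Delta$ is the absolute value of an explicit determinant and satisfies
\begin{equation}\label{eq:intro}
\Delta(gh)\leq2^n\Delta(g)\Delta(h).
\end{equation}
Because of \eqref{eq:intro}, the integral test bounds this series independently of $g$, which gives convergence and cuspidality together. Second, we pair a cusp form with the Poincar\'e series of one of its own homogeneous Taylor components. The result is the squared $L^2$-norm of that component, so only the zero form is orthogonal to all the series.

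Let us compare this with the earlier methods. The proof in \cite{zunar25a}, like its extension to other bounded symmetric domains in \cite{zunar25b}, rests on the Hecht--Schmid integrability criterion \cite{hecht_schmid76}, results of Harish-Chandra \cite{harish66}, Mili\v ci\'c's lemma \cite[Lem.\,6.6]{muic19}, and a computation of matrix coefficients. A proof by the classical kernel method of \cite{godement57,klingen90} has to determine the reproducing kernel of a weighted Bergman space, justify the reproducing formula for functions that satisfy only \eqref{eq:bounded}, show that the averaged kernel is cuspidal, and expand it in its second variable. None of these steps occurs below, and no integral over the domain has to be evaluated.

Several of the ideas we use are old. Proving completeness by unfolding and looking at Taylor coefficients is Petersson's method. The use of homogeneous expansions on circular domains goes back to H.\ Cartan \cite{cartan31}, and their orthogonality also appears in \cite[\S6]{klingen90} and \cite[Lem.\,3.1]{zunar25a}. The idea of bounding a Poincar\'e series by spreading its terms over a small neighborhood on the left comes from \cite[Thm.\,5.4]{baily_borel66}. There it depends on Harish-Chandra's convolution theorem, which we replace by \eqref{eq:intro}. The identity behind \eqref{eq:intro} is a form of the familiar transformation law for $I_n-w^*w'$. Finally, the integral in Lem.\,\ref{lem:integrable} was evaluated by Hua \cite[Ch.\,II]{hua63}; we need only its finiteness, which we check directly.

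The only fact about cusp forms that enters the proof is that $S_\rho(\Gamma)$ is a finite-dimensional Hilbert space under the Petersson inner product. This is standard and is also taken as known in \cite{zunar25a}. For completeness, Sec.\ \ref{sec:Fourier} deduces the finite dimensionality from Siegel's reduction theory and shows that \eqref{eq:bounded} is equivalent to the usual condition on Fourier coefficients. Thus, Thm.\,\ref{thm:main} is obtained for either definition of a cusp form, without using any result of \cite{zunar25a}. We do not discuss the separate non-vanishing criterion \cite[Thm.\,8.2]{zunar25a}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We keep the assumptions of Thm.\,\ref{thm:main} and abbreviate $k=\omega_n$ and $I=I_n$. Inner products are linear in the first variable. For a matrix $X$, we write $X^\top$ for the transpose and $X^*$ for the conjugate transpose. Matrices and linear operators carry the operator norm.

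\subsection{Real symplectic group}
We recall some textbook facts (cf.\ \cite[Ch.\,I]{klingen90}). Put $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. The group
\[ G=\Sp_{2n}(\R)=\left\{g\in\GL_{2n}(\R):g^\top Jg=J\right\} \]
is unimodular, and $\Gamma$ is a discrete subgroup of finite covolume in $G$. An element $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in G$ acts on $\calH_n$ by $g.z=(Az+B)(Cz+D)^{-1}$. If $g.(iI)=x+iy$, then the matrix $y^{\frac12}(iC+D)$ is unitary. For every $z\in\calH_n$, we have
\[ z=g_z.(iI),\qquad\text{where}\quad g_z=\begin{pmatrix}y^{\frac12}&xy^{-\frac12}\\0&y^{-\frac12}\end{pmatrix}\in G. \]
The Cayley transform
\begin{equation}\label{eq:Cayley}
w=(z-iI)(z+iI)^{-1},\qquad z=2i(I-w)^{-1}-iI,
\end{equation}
identifies $\calH_n$ biholomorphically with the bounded domain
\[ \calD_n=\left\{w\in M_n(\C):w^\top=w,\ \norm w<1\right\}, \]
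and under it $I-w^*w=(I-w)^*\,y\,(I-w)$.

For $g$ as above and $z=g.(iI)$, we put
\[ w(g)=(z-iI)(z+iI)^{-1}\in\calD_n,\qquad a(g)=\tfrac1{2i}(z+iI)(iC+D)\in\GL_n(\C). \]
The map $g\mapsto w(g)$ carries a suitably normalized Haar measure $dg$ to the invariant measure on $\calD_n$. That is, for measurable $\psi\geq0$,
\begin{equation}\label{eq:Haar}
\int_G\psi(w(g))\,dg=\int_{\calD_n}\psi(w)\det(I-w^*w)^{-n-1}\,dw,
\end{equation}
where $dw$ is the Lebesgue measure on complex symmetric matrices.

\subsection{Polynomial representations of $\GL_n(\C)$}
The highest weight of $\rho$ enters through the following estimate.

\begin{lemma}\label{lem:rho}
If $X\in\GL_n(\C)$ and $\norm X\leq1$, then $\norm{\rho(X)}\leq\abs{\det X}^k$.
\end{lemma}

\begin{proof}
By the singular value decomposition, we may assume that $X=\diag(s_1,\ldots,s_n)$ with $0<s_r\leq1$. In an orthonormal basis of weight vectors, $\rho(X)$ is then diagonal with entries $\prod_rs_r^{\lambda_r}$, where $\lambda$ runs over the weights of $\rho$. Each $\lambda$ arises from $\omega$ by subtracting roots $e_r-e_s$ with $r<s$, so $\lambda_n\geq k$. Since the set of weights is stable under permutations of the coordinates, $\lambda_r\geq k$ for every $r$, and the claim follows.
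\end{proof}

\subsection{The classical lift}
For $f:\calH_n\to V$ and $g\in G$, let
\[ \big(f\big|_\rho g\big)(z)=\rho(Cz+D)^{-1}f(g.z),\qquad F_f(g)=\big(f\big|_\rho g\big)(iI). \]
The first formula defines a right action, so $F_{f|_\rho h}(g)=F_f(hg)$ for $h\in G$. Moreover,
\begin{equation}\label{eq:lift}
F_f(g_z)=\rho\big(y^{\frac12}\big)f(z),\qquad \norm{F_f(g)}=\norm{\rho\big(y^{\frac12}\big)f(z)}\quad\text{if }g.(iI)=z.
\end{equation}
Hence a holomorphic function $f$ lies in $S_\rho(\Gamma)$ exactly when $F_f$ is left $\Gamma$-invariant and bounded. Up to a positive factor, the Petersson inner product on $S_\rho(\Gamma)$ is
\[ \scal{f_1}{f_2}_\Gamma=\int_{\Gamma\backslash G}\scal{F_{f_1}(g)}{F_{f_2}(g)}\,dg. \]

Every holomorphic function $\calH_n\to V$ has the form
\[ f_p(z)=\rho\big(\tfrac1{2i}(z+iI)\big)^{-1}\,p\big((z-iI)(z+iI)^{-1}\big) \]
for a unique holomorphic function $p:\calD_n\to V$. By the definitions,
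\begin{equation}\label{eq:Fp}
F_{f_p}(g)=\rho(a(g))^{-1}p(w(g)).
\end{equation}
The series in Thm.\,\ref{thm:main} is
\[ P_{\Gamma,\rho}f_p=\sum_{\gamma\in\Gamma}f_p\big|_\rho\gamma \]
with $p(w)=\mu(w)v$. These functions $p$ span the space $\mathcal P$ of polynomial maps $\calD_n\to V$.

\section{A submultiplicative function on $\Sp_{2n}(\R)$}\label{sec:Delta}

We define a continuous function $\Delta:G\to\R_{>0}$ by $\Delta(g)=\abs{\det a(g)}$.

\begin{lemma}\label{lem:Delta}
For all $g,h\in G$, the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{lem:Delta:1} $\norm{a(g)^{-1}}\leq1$ and $\Delta(g)^{-2}=\det\big(I-w(g)^*w(g)\big)$.
\item\label{lem:Delta:2} $\Delta(g^{-1})=\Delta(g)$ and $\Delta(gh)\leq2^n\Delta(g)\Delta(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=\frac1{\sqrt2}\left(\begin{smallmatrix}iI\\I\end{smallmatrix}\right)$. Since $gE=\frac1{\sqrt2}\left(\begin{smallmatrix}z\\I\end{smallmatrix}\right)(iC+D)$ with $z=g.(iI)$, we have
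\begin{equation}\label{eq:E}
a(g)=E^*gE,\qquad w(g)a(g)=-E^\top gE.
\end{equation}
Using $EE^*-\overline EE^\top=iJ$, then $g^\top J=Jg^{-1}$ and $E^*(iJ)=E^*$, we obtain
\[ a(g)^*\big(I-w(g)^*w(h)\big)a(h)=E^*g^\top(iJ)hE=E^*g^{-1}hE=a(g^{-1}h). \]
For $h=g$, this says that $I-w(g)^*w(g)=\big(a(g)^{-1}\big)^*a(g)^{-1}$, which proves \ref{lem:Delta:1}. For $h=1$, it says that $a(g^{-1})=a(g)^*$. For general $h$, it gives $\Delta(g^{-1}h)\leq2^n\Delta(g)\Delta(h)$, because $\norm{I-w(g)^*w(h)}\leq2$. This proves \ref{lem:Delta:2}.
\end{proof}

\begin{lemma}\label{lem:integrable}
The function $\Delta^{-k}$ is integrable on $G$.
\end{lemma}

\begin{proof}
By \eqref{eq:Haar} and Lem.\,\ref{lem:Delta}\ref{lem:Delta:1},
\[ \int_G\Delta(g)^{-k}\,dg=\int_{\calD_n}\det(I-w^*w)^{\frac k2-n-1}\,dw. \]
If $k\geq2n+2$, the integrand is bounded, and we are done.

Let $k=2n+1$, so that the exponent is $-\frac12$. By compactness, it is enough to prove integrability near each point $w_0$ of the closure of $\calD_n$. Rotations $w\mapsto e^{i\theta}w$ preserve the domain, the integrand, and $dw$, so we may assume that $I-w_0$ is invertible. Then \eqref{eq:Cayley} is a smooth change of coordinates on a full neighborhood of $w_0$, and $\det(I-w^*w)=\abs{\det(I-w)}^2\det y$. It therefore suffices to show that $(\det y)^{-\frac12}$ is Lebesgue integrable on the set of matrices $y>0$ whose entries are bounded in absolute value by a given $R$.

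Write $\det y=t_1\cdots t_n$, where $t_r$ is the quotient of the leading principal minors of orders $r$ and $r-1$. By the Schur complement formula, $0<t_r\leq y_{r,r}\leq R$, and $y_{r,r}-t_r$ does not depend on $y_{r,r},\ldots,y_{n,n}$. Thus, when we integrate over $y_{n,n},\ldots,y_{1,1}$ in this order, each step contributes a factor of at most $\int_0^Rt^{-\frac12}\,dt=2\sqrt R$. The remaining variables range over a bounded set.
\end{proof}

\section{Poincar\'e series of polynomial type}\label{sec:series}

Let $p\in\mathcal P$, and put $M_p=\sup_{\calD_n}\norm p<\infty$. By \eqref{eq:Fp}, Lem.\,\ref{lem:Delta}\ref{lem:Delta:1}, and Lem.\,\ref{lem:rho},
\begin{equation}\label{eq:majorant}
\norm{F_{f_p}(g)}\leq M_p\,\Delta(g)^{-k},\qquad g\in G.
\end{equation}

\begin{proposition}\label{prop:convergence}
For every $p\in\mathcal P$, the series $P_{\Gamma,\rho}f_p$ converges absolutely and uniformly on compact sets, and its sum lies in $S_\rho(\Gamma)$.
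\end{proposition}

\begin{proof}
Choose a compact neighborhood $U$ of $1$ in $G$ with $U^{-1}U\cap\Gamma=\{1\}$, and let $b=2^n\max_U\Delta$. For any $g\in G$, the sets $U\gamma g$ with $\gamma\in\Gamma$ are pairwise disjoint and have measure $\vol(U)$. On $U\gamma g$, we have $\Delta\leq b\,\Delta(\gamma g)$ by Lem.\,\ref{lem:Delta}\ref{lem:Delta:2}. Hence
\begin{equation}\label{eq:test}
\sum_{\gamma\in\Gamma}\Delta(\gamma g)^{-k}
\leq\frac{b^k}{\vol(U)}\sum_{\gamma\in\Gamma}\int_{U\gamma g}\Delta(h)^{-k}\,dh
\leq\frac{b^k}{\vol(U)}\int_G\Delta(h)^{-k}\,dh.
\end{equation}
The right-hand side is finite by Lem.\,\ref{lem:integrable} and does not depend on $g$.

Lem.\,\ref{lem:Delta}\ref{lem:Delta:2} also gives $\Delta(\gamma)\leq2^n\Delta(\gamma g_z)\Delta(g_z)$, so by \eqref{eq:lift} and \eqref{eq:majorant},
\[
\norm{\big(f_p\big|_\rho\gamma\big)(z)}=\norm{\rho\big(y^{-\frac12}\big)F_{f_p}(\gamma g_z)}
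\leq M_p\norm{\rho\big(y^{-\frac12}\big)}\big(2^n\Delta(g_z)\big)^k\,\Delta(\gamma)^{-k}.
\]
The coefficient of $\Delta(\gamma)^{-k}$ is continuous in $z$. Thus, \eqref{eq:test} with $g=1$ and the Weierstrass test prove the asserted convergence, and the sum is holomorphic. Its lift $g\mapsto\sum_\gamma F_{f_p}(\gamma g)$ is left $\Gamma$-invariant, and it is bounded by \eqref{eq:majorant} and \eqref{eq:test}.
\end{proof}

For a holomorphic function $q:\calD_n\to V$, let $q_m\in\mathcal P$ be the homogeneous part of degree $m$ of its Taylor series at $0$. Cauchy's formula for $t\mapsto q(tw)$ on the closed unit disc reads
\begin{equation}\label{eq:Cauchy}
q_m(w)=\frac1{2\pi}\int_0^{2\pi}e^{-im\theta}q\big(e^{i\theta}w\big)\,d\theta,\qquad w\in\calD_n.
\end{equation}

\begin{proposition}\label{prop:pairing}
Let $f=f_q\in S_\rho(\Gamma)$ and $m\in\Z_{\geq0}$, and put $p=q_m$. Then
\[ \scal{P_{\Gamma,\rho}f_p}{f}_\Gamma=\int_G\norm{F_{f_p}(g)}^2\,dg. \]
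\end{proposition}

\begin{proof}
The function $\varphi(g)=\scal{F_{f_p}(g)}{F_f(g)}$ is integrable on $G$ by \eqref{eq:majorant}, Lem.\,\ref{lem:integrable}, and the boundedness of $F_f$. As $F_f$ is left $\Gamma$-invariant, unfolding gives
\[ \scal{P_{\Gamma,\rho}f_p}{f}_\Gamma=\int_{\Gamma\backslash G}\sum_{\gamma\in\Gamma}\varphi(\gamma g)\,dg=\int_G\varphi(g)\,dg. \]
Let $r_\theta=\cos\frac\theta2\,I_{2n}+\sin\frac\theta2\,J\in G$. We have $E^*r_\theta=e^{-i\theta/2}E^*$ and $E^\top r_\theta=e^{i\theta/2}E^\top$, so \eqref{eq:E} yields
\[ a(r_\theta g)=e^{-i\theta/2}a(g),\qquad w(r_\theta g)=e^{i\theta}w(g). \]
Since $\rho\big(e^{i\theta/2}I\big)$ is unitary and $p$ is homogeneous of degree $m$, it follows from \eqref{eq:Fp} that
\[ \varphi(r_\theta g)=\scal{F_{f_p}(g)}{\rho(a(g))^{-1}\,e^{-im\theta}q\big(e^{i\theta}w(g)\big)}. \]
By \eqref{eq:Cauchy}, the mean of this expression over $\theta\in[0,2\pi]$ is $\norm{F_{f_p}(g)}^2$. Neither $\int_G\varphi(r_\theta g)\,dg$ nor $\int_G\abs{\varphi(r_\theta g)}\,dg$ depends on $\theta$, so Fubini's theorem gives
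\[ \int_G\varphi(g)\,dg=\int_G\frac1{2\pi}\int_0^{2\pi}\varphi(r_\theta g)\,d\theta\,dg=\int_G\norm{F_{f_p}(g)}^2\,dg.\qedhere \]
\end{proof}

\begin{proof}[Proof of Thm.\,\ref{thm:main}]
By Prop.\,\ref{prop:convergence}, the series converge as stated, and their span $\{P_{\Gamma,\rho}f_p:p\in\mathcal P\}$ is a subspace of $S_\rho(\Gamma)$. Let $f=f_q\in S_\rho(\Gamma)$ be orthogonal to this subspace. By Prop.\,\ref{prop:pairing} and \eqref{eq:Fp}, we have $q_m=0$ for every $m$, hence $q=0$ and $f=0$. Since $S_\rho(\Gamma)$ is finite-dimensional, the subspace is all of $S_\rho(\Gamma)$.
\end{proof}

\section{Relation to the definition by Fourier expansions}\label{sec:Fourier}

This section contains the background on cusp forms mentioned in the introduction. The statements are well known, and the arguments are variants of the usual ones (cf.\ \cite[Ch.\,I]{freitag83} and \cite[Lem.\,4.1]{zunar25a}). They do not depend on Secs.\ \ref{sec:Delta} and \ref{sec:series}.

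We use the following consequence of the reduction theory of Minkowski and Siegel \cite[\S\S2--3]{klingen90}: there is a constant $c>0$ such that every $\Sp_{2n}(\Z)$-orbit in $\calH_n$ contains a point $x+iy$ with
\begin{equation}\label{eq:reduced}
y\geq cI\qquad\text{and}\qquad y\geq c\,\diag(y_{1,1},\ldots,y_{n,n}).
\end{equation}

Let $\Gamma_0\subseteq\Gamma$ be a normal subgroup of $\Sp_{2n}(\Z)$ of finite index $N$. Let $f:\calH_n\to V$ be holomorphic and satisfy \eqref{eq:modular}. For $\delta\in\Sp_{2n}(\Z)$, the function $f\big|_\rho\delta$ depends only on the coset $\Gamma_0\delta$. It is $\Gamma_0$-invariant, so it has period $N$ in each variable $x_{r,s}$. Hence it has an absolutely convergent Fourier expansion
\[ \big(f\big|_\rho\delta\big)(z)=\sum_Ta_T(\delta)\,e^{\frac{2\pi i}N\tr(Tz)}, \]
where $T$ runs over the symmetric matrices with $T_{r,r}\in\Z$ and $2T_{r,s}\in\Z$. The integral formula for Fourier coefficients gives, for every $y>0$,
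\begin{equation}\label{eq:coefficient}
\norm{a_T(\delta)}\leq e^{\frac{2\pi}N\tr(Ty)}\max_x\norm{\big(f\big|_\rho\delta\big)(x+iy)}.
\end{equation}

\begin{lemma}\label{lem:cusp}
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{lem:cusp:1} A function $f$ as above satisfies \eqref{eq:bounded} if and only if $a_T(\delta)=0$ for all $\delta\in\Sp_{2n}(\Z)$ and all $T$ that are not positive definite.
\item\label{lem:cusp:2} The space $S_\rho(\Gamma)$ is finite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{lem:cusp:1} Suppose that \eqref{eq:bounded} holds and that $T$ is not positive definite. Choose a unit vector $\xi\in\R^n$ with $\xi^\top T\xi\leq0$, and let $y=I+t\xi\xi^\top$ with $t>0$. By \eqref{eq:lift}, we have $\norm{f|_\rho\delta}_\infty=\norm f_\infty$. Thus, \eqref{eq:coefficient} and Lem.\,\ref{lem:rho}, applied to $y^{-\frac12}$, give
\[ \norm{a_T(\delta)}\leq e^{\frac{2\pi}N\tr T}(1+t)^{-\frac k2}\norm f_\infty. \]
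Letting $t\to\infty$, we get $a_T(\delta)=0$.

Conversely, suppose that only matrices $T>0$ occur, and put
\[ \beta(f)=\max_{\delta,\,x}\norm{\big(f\big|_\rho\delta\big)\big(x+\tfrac{ic}4I\big)}. \]
Here, $\delta$ may be restricted to a finite set and $x$ to a compact set, both independent of $f$. By \eqref{eq:coefficient}, we have $\norm{a_T(\delta)}\leq\beta(f)\,e^{\frac{\pi c}{2N}\tr T}$. Let $z=x+iy$ satisfy \eqref{eq:reduced}, and let $T>0$. Then $\tr(Ty)\geq c\tr T$, and also $\tr(Ty)\geq c\tr y$ because $T_{r,r}\geq1$. Therefore $2\tr(Ty)\geq c\tr T+c\tr y$, and
\[ \norm{\rho\big(y^{\frac12}\big)\big(f\big|_\rho\delta\big)(z)}\leq\beta(f)\,\norm{\rho\big(y^{\frac12}\big)}\,e^{-\frac{\pi c}N\tr y}\sum_{T>0}e^{-\frac{\pi c}{2N}\tr T}. \]
The last sum converges, since the number of $T>0$ of a given trace grows polynomially. Moreover, $\norm{\rho\big(y^{\frac12}\big)}$ is bounded by a polynomial in $\tr y$. As the points $\delta.z$ exhaust $\calH_n$, it follows from \eqref{eq:lift} that
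\begin{equation}\label{eq:compact}
\norm f_\infty\leq c'\beta(f)<\infty
\end{equation}
with $c'$ independent of $f$.

\ref{lem:cusp:2} By \ref{lem:cusp:1} and its proof, \eqref{eq:compact} holds on all of $S_\rho(\Gamma)$. By Montel's theorem, every sequence in the closed unit ball of $\big(S_\rho(\Gamma),\norm{\,\cdot\,}_\infty\big)$ has a subsequence $(f_j)$ that converges locally uniformly to some $f$, which lies in the same ball. Then $\beta(f_j-f)\to0$, so $\norm{f_j-f}_\infty\to0$ by \eqref{eq:compact}. The ball is thus compact, and $S_\rho(\Gamma)$ is finite-dimensional by Riesz's theorem.
\end{proof}

\end{document}
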